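\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\MM}{\mathcal M}
\newcommand{\sub}{\mathscr C}
\newcommand{\sS}{\mathscr S}
\newcommand{\Part}{\mathscr P}
\newcommand{\M}{\mathsf M}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\U}{\mathsf U}
\newcommand{\V}{\mathsf V}
\newcommand{\Id}{\mathsf I}
\renewcommand{\S}{\mathsf S}
\newcommand{\ee}{\mathsf e}
\newcommand{\rr}{\mathsf r}
\newcommand{\SEP}{\mathsf{SEP}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\trace}{Trace}
\newtheorem{theorem}{Theorem}
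\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{The random retraction modulus of unitarily invariant matrix norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random retraction modulus $\rr(\MM)$ of a metric space $\MM$ is the smallest factor by which distances must grow, in expectation, when one finite subset of $\MM$ is randomly retracted onto another. It is the quantity through which random partitions yield Lipschitz extension theorems. We prove that every unitarily invariant normed space $\X=(\M_n(\R),\|\cdot\|_\X)$ satisfies
$$
\rr(\X)\asymp\SEP(\X)\asymp\sqrt n\,\|\Id_n\|_\X\diam(B_\X).
$$
Thus, for each of these norms, the extension bound of Gunes and Naor is optimal for random retractions. For instance, $\rr(\X)\asymp n$ for the operator norm and $\rr(\X)\asymp n^{3/2}$ for the nuclear norm. We also prove that $\sqrt N\lesssim\rr(\X)\lesssim N$ for every $N$-dimensional normed space, and that both estimates are sharp. The lower bounds follow from a trace inequality, whose source is that the derivative of a function with finitely many values has rank one. Finally, we show that the Lipschitz extension modulus does not increase under passage to quotients. Hence $\ee(\X)\gtrsim\ee(\ell_2^{\lceil N/2\rceil})$ for every $N$-dimensional normed space $\X$.
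\end{abstract}

\maketitle

\section{Introduction}

A normed space $\X=(\M_n(\R),\|\cdot\|_\X)$ of real $n$-by-$n$ matrices is unitarily invariant if multiplication by orthogonal matrices, on either side, preserves its norm. Examples are the Schatten classes $\S_p^n$, whose norm is the $\ell_p$ norm of the singular values $s_1(\A)\ge\ldots\ge s_n(\A)$, and the Ky Fan spaces $\mathsf K_m^n$, whose norm is $s_1(\A)+\ldots+s_m(\A)$. We write $B_\X$ for the unit ball of $\X$, $\diam(B_\X)$ for its diameter in the Hilbert--Schmidt norm $\S_2^n$, and $\Id_n$ for the identity matrix.

Let $(\MM,d)$ be a metric space. Its separation modulus $\SEP(\MM)$ is the infimum of those $\sigma$ for which, given any $\Delta>0$, there is a random partition of $\MM$ into sets of diameter at most $\Delta$ that separates each pair $x,y\in\MM$ with probability at most $\sigma d(x,y)/\Delta$. Its Lipschitz extension modulus $\ee(\MM)$ is the infimum of those $L$ for which every $1$-Lipschitz function from a subset of $\MM$ to a Banach space has an $L$-Lipschitz extension to $\MM$. Building on~\cite{Nao}, Gunes and Naor~\cite{GN} proved that every unitarily invariant $\X$ satisfies\footnote{The notation $a\lesssim b$ means that $a\le Cb$ for a universal constant $C$, and $a\asymp b$ means that $a\lesssim b\lesssim a$.}
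\begin{equation}\label{eq:GN}
\SEP(\X)\asymp\sqrt n\,\|\Id_n\|_\X\diam(B_\X).
\end{equation}
Since $\ee(\MM)\lesssim\SEP(\MM)$ by a theorem of Lee and Naor~\cite{LN}, this bounds $\ee(\X)$ from above. Gunes and Naor asked for the true order of $\ee(\X)$, in particular for the operator norm, where their bounds are $\sqrt n\lesssim\ee(\S_\infty^n)\lesssim n$.

Random partitions give more than an extension of one function. They send each point to a random point of the subset, in a way that preserves distances on average and does not depend on the function or its target. Accordingly, define the \emph{random retraction modulus} $\rr(\MM)$ to be the infimum of those $L$ with the following property. For all finite sets $\varnothing\ne\sub\subseteq\sS\subseteq\MM$ there is a random mapping $\f:\sS\to\sub$ that fixes every point of $\sub$ and satisfies
\begin{equation}\label{eq:def}
\forall x,y\in\sS,\qquad \E\big[d(\f(x),\f(y))\big]\le L\,d(x,y).
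\end{equation}
If $f$ is a $1$-Lipschitz function from $\sub$ to a Banach space, then $x\mapsto\E[f(\f(x))]$ is an $L$-Lipschitz extension of $f$ to $\sS$. The standard construction~\cite{CKR,LN}, which we recall in Section~\ref{sec:main}, gives for every nonzero normed space
\begin{equation}\label{eq:upper}
\rr(\X)\lesssim\SEP(\X).
\end{equation}

A random retraction is much less constrained than a random partition. Its fibers may have large diameter, and it may separate nearby points often, provided that their images are close. So there could be retractions that are far better than those that come from partitions. Our main result rules this out for every unitarily invariant norm, and thereby solves the counterpart of the Gunes--Naor problem for random retractions.

\begin{theorem}\label{thm:main}
Every unitarily invariant normed space $\X=(\M_n(\R),\|\cdot\|_\X)$ satisfies
\begin{equation}\label{eq:main}
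\rr(\X)\asymp\SEP(\X)\asymp\sqrt n\,\|\Id_n\|_\X\diam(B_\X).
\end{equation}
\end{theorem}

What is new in Theorem~\ref{thm:main} is the lower bound on $\rr(\X)$. By~\eqref{eq:upper}, it strengthens the lower bound on $\SEP(\X)$ in~\eqref{eq:GN}, which is due to~\cite{Nao}, and its proof does not use isoperimetry. As special cases, we get
$$
\rr(\S_p^n)\asymp\begin{cases} n^{\frac12+\frac1p}&\text{if }1\le p\le2,\\ n&\text{if }2\le p\le\infty,\end{cases}
\qquad\text{and}\qquad
\rr(\mathsf K_m^n)\asymp\max\{n,m\sqrt n\}.
$$

The same method determines the range of the random retraction modulus over all normed spaces of a given dimension.

\begin{theorem}\label{thm:range}
Every $N$-dimensional normed space $\X$ satisfies $\sqrt N\lesssim\rr(\X)\lesssim N$. For every $N\in\N$, each of these two estimates is attained up to a universal constant factor.
\end{theorem}

Consequently, the bound $\ee(\X)\lesssim N$ of Johnson, Lindenstrauss and Schechtman~\cite{JLS} cannot be improved by finding retractions with a better constant in~\eqref{eq:def}. Nor is there any sequence of normed spaces for which that route gives $\ee(\X)=o(\sqrt N)$. Since $\SEP(\ell_p^N)\asymp\sqrt N$ for $p\ge2$ by~\cite{Nao}, Theorem~\ref{thm:range} also gives $\rr(\ell_p^N)\asymp\sqrt N$ in that range.

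The closest earlier lower bounds concern general metric spaces. A random retraction rounds the metric relaxation of the $0$-extension problem, so integrality gaps for that relaxation bound the constant in~\eqref{eq:def} from below. In terms of $k=|\sub|$, a gap of order $\sqrt{\log k}$ was obtained in~\cite{CKR}. It was improved to $(\log k)^{2/3}$ by Schwartz and Tur~\cite{ST}, and to $(\log k)^{1-\e}$ for every fixed $\e>0$ by Chen and Zhu~\cite{CZ}. Those examples are built from expanders, whereas here the example has to lie in a prescribed normed space. Ours is a piece of a lattice in a linear subspace.

We also prove a result about $\ee(\X)$ itself. It says that, at the cost of halving the dimension, Euclidean space has the smallest Lipschitz extension modulus among all normed spaces.

\begin{theorem}\label{thm:quotient}
If $\X$ is an $N$-dimensional normed space, then $\ee(\X/\bE)\le\ee(\X)$ for every subspace $\bE$ of $\X$. Consequently,
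\begin{equation}\label{eq:minimal}
\ee(\X)\gtrsim\ee\big(\ell_2^{\lceil N/2\rceil}\big)\gtrsim\sqrt[4]N.
\end{equation}
\end{theorem}

The second inequality in~\eqref{eq:minimal} is due to Mendel and Naor~\cite{MN}. A lower bound $\ee(\X)\ge N^c$, for some universal $c>0$, was proved in~\cite{Nao}. The exponent $1/4$ also follows from the inequality $\ee(\MM)\gtrsim\sqrt{\SEP(\MM)}$, which~\cite{GN} quotes from a forthcoming work. The point of Theorem~\ref{thm:quotient} is the comparison itself: every lower bound for Euclidean space passes to all normed spaces. In particular, a bound $\ee(\S_\infty^n)\lesssim n^{1-\delta}$ would imply $\ee(\ell_2^N)\lesssim N^{(1-\delta)/2}$.

\begin{problem}
We do not determine $\ee(\S_\infty^n)$, and we improve neither of the bounds on it that were quoted above. Theorem~\ref{thm:main} shows that a better upper bound cannot come from a single coupling of all the points. It has to use cancellation in the target, or couplings that depend on the pair of points. The order of $\rr(\ell_1^N)$ is also left open; Theorem~\ref{thm:range} places it between $\sqrt N$ and $N$.
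\end{problem}

\subsection{A trace inequality}
All of our lower bounds on $\rr(\X)$ come from the following statement.

\begin{theorem}\label{thm:trace}
Let $\bZ$ be a subspace of a finite-dimensional normed space $\X$, let $\mu$ be a Borel probability measure on $B_\X$, and let $\kappa>0$ satisfy
\begin{equation}\label{eq:kappa}
\forall a\in\bZ,\ \forall\xi\in\X^*,\qquad |\xi(a)|\le\kappa\|a\|_\X\int|\xi(v)|\ud\mu(v).
\end{equation}
Then $\rr(\X)\ge\dim(\bZ)/\kappa$.
\end{theorem}

Here is the idea. Consider a retraction onto a lattice in $\bZ$. Its derivative, averaged over a large region, is nearly a projection onto $\bZ$, so its trace is nearly $\dim(\bZ)$. This kind of averaging goes back to Lindenstrauss~\cite{Lin} and was applied to finite sets in~\cite{JL}. By itself, it only shows that $\bZ$ is complemented, which for unitarily invariant norms cannot give a lower bound beyond $\sqrt n$.

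The additional observation is that a retraction onto a finite set changes only by jumps. Its derivative is therefore a superposition of rank one operators $\xi\otimes a$, where $a\in\bZ$ is the jump and $\xi$ is the normal to the interface. The cost~\eqref{eq:def} charges for each of these separately, with no cancellation. Condition~\eqref{eq:kappa} says that the trace $\xi(a)$ of such an operator is at most $\kappa$ times its cost in a $\mu$-random direction.

\section{Proof of Theorem~\ref{thm:trace}}

We will use the following standard facts about functions of bounded variation on an open box $Q\subseteq\R^N$. First, a bounded sequence in $BV(Q;\R^N)$ has a subsequence that converges in $L_1$ to an element of $BV(Q;\R^N)$ \cite[Theorem~3.23]{AFP}. Second, suppose that $u\in BV(Q;\R^N)$ takes values in a finite set $\sub$. Then its distributional derivative consists of the jump part alone \cite[Sections~3.9 and~4.4]{AFP}. That is, there are a finite Borel measure $\tau$ on $Q$ (surface measure on the jump set), and bounded Borel functions $a:Q\to\sub-\sub$ (the jump) and $\nu:Q\to\R^N$ (the unit normal), such that
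\begin{equation}\label{eq:jump}
\forall z\in\R^N,\qquad \partial_zu=a\,\langle\nu,z\rangle\,\tau.
\end{equation}

Write $N=\dim(\X)$, $m=\dim(\bZ)\ge1$ and $\|\cdot\|=\|\cdot\|_\X$. Choose coordinates in which $\X=\R^m\times\R^{N-m}$ and $\bZ=\R^m\times\{0\}$. Fix $L>\rr(\X)$ and $0<\e<1$.

We first replace $\mu$ by finitely many lattice directions. There are $z_1,\ldots,z_k\in\Z^N$, which include the coordinate vectors $e_1,\ldots,e_N$, and weights $w_1,\ldots,w_k>0$, such that
\begin{equation}\label{eq:directions}
\sum_{i=1}^kw_i\|z_i\|\le1+\e\qquad\text{and}\qquad\forall\xi\in\X^*,\quad\int|\xi(v)|\ud\mu(v)\le\sum_{i=1}^kw_i|\xi(z_i)|.
\end{equation}
Indeed, put $\eta=\e/\sum_j\|e_j\|$. Round each $v\in B_\X$ to one of finitely many rational points of $B_\X$, changing each coordinate by at most $\eta$. This changes $\int|\xi|\ud\mu$ by at most $\eta\sum_j|\xi(e_j)|$. Add the vectors $e_j$, each with weight $\eta$, and absorb the denominators of the rational points into the weights.

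For $R\in\N$, define
$$
Q=(0,R)^m\times(0,1)^{N-m}\qquad\text{and}\qquad\sub=\{0,1,\ldots,R\}^m\times\{0\}\subseteq\bZ.
$$
Every point of $\overline Q$ is within distance $D=\sum_j\|e_j\|$ of $\sub$. For $h\in\{1,\frac12,\frac13,\ldots\}$, let $\sS_h=h\Z^N\cap\overline Q$, which contains $\sub$. To each $\f:\sS_h\to\sub$ associate the quantity
$$
H_h(\f)=h^{N-1}\sum_{i=1}^kw_i\sum_{\substack{x\in\sS_h\\x+hz_i\in\sS_h}}\|\f(x+hz_i)-\f(x)\|+\frac{h^N}{\sqrt R}\sum_{x\in\sS_h}\|\f(x)-x\|.
$$
Let $\f:\sS_h\to\sub$ be a random retraction that satisfies~\eqref{eq:def}. Comparing $x$ with a nearest point of $\sub$, which $\f$ fixes, gives $\E\|\f(x)-x\|\le(L+1)D$. Together with~\eqref{eq:def} and~\eqref{eq:directions}, this shows that
$$
\E[H_h(\f)]\le h^N|\sS_h|L_R,\qquad\text{where}\qquad L_R=(1+\e)L+\frac{(L+1)D}{\sqrt R}.
$$
So we can fix a deterministic $\f_h:\sS_h\to\sub$ with $H_h(\f_h)\le h^N|\sS_h|L_R$. Note that $h^N|\sS_h|\to R^m$ as $h\to0$.

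Define $u_h:Q\to\sub$ by $u_h(x)=\f_h(h\lfloor x/h\rfloor)$, where the integer part is taken in each coordinate. Because $e_1,\ldots,e_N$ occur in $H_h$ with positive weights that do not depend on $h$, the functions $u_h$ form a bounded sequence in $BV(Q;\R^N)$. Let $u\in BV(Q;\R^N)$ be the $L_1$ limit of a subsequence. It takes values in $\sub$, so~\eqref{eq:jump} holds, and $a$ takes values in $\bZ$.

Along this subsequence, the difference quotients $(u_h(\cdot+hz_i)-u_h)/h$ converge to $\partial_{z_i}u$ as distributions on $Q$. Moreover, if $Q'\subseteq Q$ is compact and $h$ is small enough, then since $z_i\in\Z^N$ we have
$$
\int_{Q'}\frac{\|u_h(x+hz_i)-u_h(x)\|}{h}\ud x\le h^{N-1}\sum_{\substack{x\in\sS_h\\x+hz_i\in\sS_h}}\|\f_h(x+hz_i)-\f_h(x)\|.
$$
The total variation of $\X$-valued measures is lower semicontinuous under distributional convergence. Therefore
\begin{equation}\label{eq:limit}
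\sum_{i=1}^kw_i\int_Q\|a\|\,|\langle\nu,z_i\rangle|\ud\tau+\frac1{\sqrt R}\int_Q\|u(x)-x\|\ud x\le R^mL_R.
\end{equation}
Apply~\eqref{eq:kappa} at each point of $Q$ with $\xi=\langle\nu,\cdot\rangle$. By~\eqref{eq:directions} and~\eqref{eq:limit}, we get
\begin{equation}\label{eq:divupper}
\int_Q|\langle\nu,a\rangle|\ud\tau\le\kappa R^mL_R.
\end{equation}

It remains to bound the left hand side of~\eqref{eq:divupper} from below. By~\eqref{eq:jump}, the measure $\langle\nu,a\rangle\tau$ is the divergence of $u$. Fix a smooth compactly supported $\theta_0:(0,1)^N\to[0,1]$ whose integral is at least $1-\e$, and set
$$
\theta(x)=\theta_0\Big(\frac{x_1}R,\ldots,\frac{x_m}R,x_{m+1},\ldots,x_N\Big).
$$
Only the first $m$ coordinates of $u$ can be nonzero, so
\begin{align*}
\int_Q\theta\,\langle\nu,a\rangle\ud\tau
&=-\sum_{j=1}^m\int_Q\langle u(x),e_j\rangle\,\partial_j\theta(x)\ud x\\
&=m\int_Q\theta(x)\ud x-\sum_{j=1}^m\int_Q\langle u(x)-x,e_j\rangle\,\partial_j\theta(x)\ud x\\
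&\ge(1-\e)mR^m-\frac{C_0}R\int_Q\|u(x)-x\|\ud x,
\end{align*}
where $C_0$ depends on $\theta_0$ and on the norm, but not on $R$. By~\eqref{eq:limit}, the last integral is at most $R^{m+1/2}L_R$. Combining this with~\eqref{eq:divupper} gives
$$
(1-\e)m\le\Big(\kappa+\frac{C_0}{\sqrt R}\Big)L_R.
$$
Letting $R\to\infty$ yields $(1-\e)m\le(1+\e)\kappa L$. Finally, let $\e\to0$ and $L\to\rr(\X)$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with the lower bound, for which we need to choose $\mu$ and $\bZ$ in Theorem~\ref{thm:trace}. Identify $\X^*$ with $\M_n(\R)$ through the pairing $\langle\Xi,\A\rangle=\trace(\Xi^*\A)$.

Let $\B\in B_\X$ have the largest Hilbert--Schmidt norm, so that $\|\B\|_{\S_2^n}=\diam(B_\X)/2$. Let $\mu$ be the law of $\U\B\V$, where $\U$ and $\V$ are independent Haar-distributed orthogonal matrices. By unitary invariance, $\mu$ is supported on $B_\X$. We claim that
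\begin{equation}\label{eq:khintchine}
\forall\,\Xi\in\M_n(\R),\qquad\E|\langle\Xi,\U\B\V\rangle|\gtrsim\frac{\diam(B_\X)}n\|\Xi\|_{\S_2^n}.
\end{equation}
Each entry of $\U$ is distributed as a coordinate of a uniformly random unit vector, so $\E|\U_{ij}|\asymp1/\sqrt n$. Given $\A\in\M_n(\R)$, the singular value decomposition shows that $\trace(\U\A)$ has the same law as $\sum_is_i(\A)\U_{ii}$. The law of $\U$ is unchanged when its rows are multiplied by independent random signs. Hence Khinchine's inequality, followed by Jensen's inequality for the Euclidean norm, gives
\begin{equation}\label{eq:U}
\E|\trace(\U\A)|\gtrsim\E\Big[\Big(\sum_{i=1}^ns_i(\A)^2\U_{ii}^2\Big)^{\frac12}\Big]\ge\Big(\sum_{i=1}^ns_i(\A)^2(\E|\U_{ii}|)^2\Big)^{\frac12}\asymp\frac{\|\A\|_{\S_2^n}}{\sqrt n}.
\end{equation}
In the same way, the singular value decompositions of $\B$ and $\Xi$ give
\begin{equation}\label{eq:V}
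\E\|\B\V\Xi^*\|_{\S_2^n}=\E\Big[\Big(\sum_{i,j=1}^ns_i(\B)^2s_j(\Xi)^2\V_{ij}^2\Big)^{\frac12}\Big]\gtrsim\frac{\|\B\|_{\S_2^n}\|\Xi\|_{\S_2^n}}{\sqrt n}.
\end{equation}
To obtain~\eqref{eq:khintchine}, condition on $\V$, apply~\eqref{eq:U} to $\A=\B\V\Xi^*$, and then use~\eqref{eq:V}.

By the form of Dvoretzky's theorem for the nuclear norm that is due to Figiel, Lindenstrauss and Milman~\cite{FLM}, there is a subspace $\bZ\subseteq\M_n(\R)$ with $\dim(\bZ)\gtrsim n^2$ on which $\|\A\|_{\S_1^n}\asymp\sqrt n\|\A\|_{\S_2^n}$. For any $\A\in\M_n(\R)$, consider the $n$ diagonal matrices whose diagonals are the cyclic shifts of $(s_1(\A),\ldots,s_n(\A))$. Each has $\X$-norm $\|\A\|_\X$, and their average is $(\|\A\|_{\S_1^n}/n)\Id_n$. Thus,
\begin{equation}\label{eq:section}
\forall\A\in\bZ,\qquad\|\A\|_\X\ge\frac{\|\Id_n\|_\X}n\|\A\|_{\S_1^n}\gtrsim\frac{\|\Id_n\|_\X}{\sqrt n}\|\A\|_{\S_2^n}.
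\end{equation}
By Cauchy--Schwarz, \eqref{eq:khintchine} and~\eqref{eq:section} imply that~\eqref{eq:kappa} holds with
$$
\kappa\lesssim\frac{n^{3/2}}{\|\Id_n\|_\X\diam(B_\X)}.
$$
Theorem~\ref{thm:trace} therefore gives $\rr(\X)\gtrsim n^2/\kappa\gtrsim\sqrt n\|\Id_n\|_\X\diam(B_\X)$.

The upper bound follows from~\eqref{eq:GN} and~\eqref{eq:upper}. For completeness, we recall the proof of~\eqref{eq:upper}, following~\cite{CKR,LN}. Let $\X$ be any nonzero normed space, fix finite sets $\varnothing\neq\sub\subseteq\sS\subseteq\X$, and let $\sigma>\SEP(\X)\ge1$. For each $j\in\Z$, let $\Part_j$ be a random partition of $\sS$ as in the definition of $\SEP(\X)$, with parameters $\sigma$ and $\Delta=2^j$. Independently, let $\beta$ be uniform on $[0,1)$.

Write $t(x)$ for the distance from $x$ to $\sub$. For $x\in\sS\setminus\sub$ put $j(x)=\lfloor\log_2t(x)+\beta\rfloor$, so that $t(x)/2\le2^{j(x)}\le2t(x)$. For each nonempty $T\subseteq\sS$, fix a point $c(T)\in\sub$ that is nearest to $T$. Define $\f(x)=x$ for $x\in\sub$. Otherwise define $\f(x)=c(T)$, where $T$ is the set of $\Part_{j(x)}$ that contains $x$. Then $\|\f(x)-x\|_\X\le3t(x)$.

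Take $x,y\in\sS$ with $t=t(x)\ge t(y)$, and write $d=\|x-y\|_\X$. We always have $\|\f(x)-\f(y)\|_\X\le d+6t$, which is at most $13d$ if $t\le2d$. If $t>2d$, then it is at most $7t$, and $t(y)\ge t-d\ge t/2$. In this case the probability that $j(x)\ne j(y)$ is at most $\log_2(t/t(y))\le3d/t$. The probability that $j(x)=j(y)$ and $\Part_{j(x)}$ separates $x$ from $y$ is at most $2\sigma d/t$. Outside these two events, $\f(x)=\f(y)$. Hence~\eqref{eq:def} holds with $L=21+14\sigma\le35\sigma$. \qed

\section{Proof of Theorem~\ref{thm:range}}

It is known that $\SEP(\X)\lesssim N$ for every $N$-dimensional normed space and that $\SEP(\ell_2^N)\lesssim\sqrt N$; see~\cite{CCGGP,Nao}. By~\eqref{eq:upper}, it remains to prove that $\rr(\X)\gtrsim\sqrt N$ always, and that $\rr(\X)\gtrsim N$ for some $\X$. Below, $|\cdot|$ is the Euclidean norm, $B_2^N$ is its unit ball, and $c_1,c_2\in(0,1)$ are universal constants.

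For the first assertion we use Pisier's regular form of Milman's ellipsoid \cite[Chapter~7]{Pis}. It lets us identify $\X$ with $\R^N$ so that the following two properties hold:
\begin{itemize}
\item the body $K=B_\X\cap B_2^N$ satisfies $\vol_N(K)\ge c_1^N\vol_N(B_2^N)$;
\item there is a subspace $\bZ_0$ with $\dim(\bZ_0)\ge N/2$ on which $|a|\lesssim\|a\|_\X$.
\end{itemize}
Let $\mu$ be the uniform probability measure on $K$, and let $\lambda_1\ge\ldots\ge\lambda_N$ be the eigenvalues of its covariance matrix. Since $K\subseteq B_2^N$, we have $\sum_i\lambda_i\le1$. Since Gaussian measures maximize entropy for a given covariance,
$$
\prod_{i=1}^N(N\lambda_i)\ge\Big(\frac N{2\pi e}\Big)^N\vol_N(K)^2\ge c_2^N.
$$
Put $k=\lceil3N/4\rceil$. Then $\prod_{i<k}(N\lambda_i)\le\exp(\sum_iN\lambda_i)\le e^N$, so $(N\lambda_k)^{N-k+1}\ge(c_2/e)^N$. As $N-k+1\ge N/4$, it follows that $\lambda_k\gtrsim1/N$.

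Let $\bZ$ be the intersection of $\bZ_0$ with the span of the first $k$ eigenvectors. Then $\dim(\bZ)\ge N/4$, and for $a\in\bZ$ and $\xi\in\R^N$ we have
$$
|\langle\xi,a\rangle|\le\frac{|a|}{\sqrt{\lambda_k}}\Big(\int\langle\xi,v\rangle^2\ud\mu(v)\Big)^{\frac12}\lesssim\sqrt N\,\|a\|_\X\int|\langle\xi,v\rangle|\ud\mu(v).
$$
The last step uses the equivalence of the $L_1$ and $L_2$ norms of linear functionals on a convex body, which follows from Borell's lemma \cite[Appendix~III]{MS}. Theorem~\ref{thm:trace} now gives $\rr(\X)\gtrsim\sqrt N$.

For the second assertion we use the volume ratio theorem of Szarek and Tomczak-Jaegermann \cite[Chapter~6]{Pis}. It states that if an origin-symmetric convex body $K\subseteq\R^m$ contains $\rho B_2^m$ and satisfies $\vol_m(K)^{1/m}\lesssim\vol_m(\rho B_2^m)^{1/m}$, then some subspace of dimension at least $m/2$ meets $K$ in a set of diameter $O(\rho)$.

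Applied to the unit ball of $\ell_1^{2N}$, this gives Kashin's theorem: there is an $N$-dimensional subspace $W\subseteq\R^{2N}$ on which $\|\xi\|_{\ell_1}\gtrsim\sqrt N|\xi|$. Let $p_1,\ldots,p_{2N}$ be the orthogonal projections onto $W$ of the coordinate vectors. Let $\X$ be $W$ with the norm whose unit ball is the convex hull of $\pm p_1,\ldots,\pm p_{2N}$, and let $\mu$ give mass $1/(2N)$ to each $p_i$. Then
\begin{equation}\label{eq:kashin}
\forall\xi\in W,\qquad\int|\langle\xi,v\rangle|\ud\mu(v)=\frac{\|\xi\|_{\ell_1}}{2N}\gtrsim\frac{|\xi|}{\sqrt N}.
\end{equation}
The body $B_\X$ is a projection of the unit ball of $\ell_1^{2N}$, so it contains the Euclidean ball of $W$ of radius $1/\sqrt{2N}$. By Carath\'eodory's theorem, $B_\X$ is covered by the symmetric convex hulls of $N$ of the vectors $p_i$. By Hadamard's inequality, each of these has volume at most $2^N/N!$. Hence $\vol_N(B_\X)\le8^N/N!$, and the volume ratio theorem applies to $B_\X$ with $\rho=1/\sqrt{2N}$.

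We obtain a subspace $\bZ\subseteq W$ with $\dim(\bZ)\ge N/2$ on which $|a|\lesssim\|a\|_\X/\sqrt N$. Together with~\eqref{eq:kashin}, this shows that~\eqref{eq:kappa} holds with $\kappa\lesssim1$. Thus $\rr(\X)\gtrsim N$ by Theorem~\ref{thm:trace}. \qed

\section{Proof of Theorem~\ref{thm:quotient}}

We lift the function to $\X$, extend it there, and average along $\bE$. Averaging with an invariant mean, in the tradition of~\cite{Lin}, would take us to the bidual of the target. To avoid this, we use a probability measure that is almost invariant under both translations and dilations.

We may assume that $\bE\ne\{0\}$. For random vectors $A,A'$ in $\bE$ that have densities, let $\delta(A,A')$ be the $L_1$ distance between the densities. Given $\e>0$, there is a bounded random vector $K$ in $\bE$ such that
\begin{equation}\label{eq:folner}
\forall b\in\bE,\ \forall\lambda\ge1,\qquad\delta(K+b,K)\le\e\|b\|_\X\qquad\text{and}\qquad\delta(\lambda K,K)\le\e\log\lambda.
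\end{equation}
Indeed, take $K=e^\beta K_0$, where $K_0$ has a smooth compactly supported density and $\beta$ is independent of $K_0$ and uniform on $[T,2T]$. The two distances in~\eqref{eq:folner} are then at most $C_1e^{-T}\|b\|_\X$ and $2(\log\lambda)/T$, where $C_1$ does not depend on $T$. So~\eqref{eq:folner} holds for large $T$.

Let $\pi:\X\to\X/\bE$ be the quotient map, let $s:\X/\bE\to\X$ be a linear right inverse of $\pi$, and write $\|\cdot\|$ for the quotient norm. Suppose that $\sub\subseteq\X/\bE$, that $\Y$ is a Banach space, and that $f:\sub\to\Y$ is $1$-Lipschitz. After a translation, we may assume that $0\in\sub$. For $L>\ee(\X)$, the $1$-Lipschitz function $f\circ\pi:\pi^{-1}(\sub)\to\Y$ has an $L$-Lipschitz extension $F:\X\to\Y$. Since $F$ equals $f(0)$ on $\bE$,
\begin{equation}\label{eq:coset}
\forall x\in\X/\bE,\ \forall b\in\bE,\qquad\|F(s(x)+b)-f(0)\|_\Y\le L\|x\|.
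\end{equation}
Put $\rho_x=1+\|x\|$, and define
$$
G(x)=\E\big[F(s(x)+\rho_xK)\big].
$$
If $x\in\sub$, then $F$ equals $f(x)$ on $s(x)+\bE$. Hence $G$ extends $f$.

Take $x,y\in\X/\bE$ with $\|x\|\le\|y\|$. Choose $w\in\X$ with $\pi(w)=y-x$ and $\|w\|_\X=\|x-y\|$. Then $b=s(y)-s(x)-w$ belongs to $\bE$ and satisfies $\|b\|_\X\le(\|s\|+1)\|x-y\|$. Because $F$ is $L$-Lipschitz,
$$
\big\|G(y)-\E[F(s(x)+b+\rho_yK)]\big\|_\Y\le L\|x-y\|.
$$
Also, by~\eqref{eq:coset} and~\eqref{eq:folner},
\begin{align*}
\big\|\E[F(s(x)+b+\rho_yK)]-G(x)\big\|_\Y
&\le L\|x\|\,\delta(b+\rho_yK,\rho_xK)\\
&\le\e L\|x\|\Big(\frac{\|b\|_\X}{\rho_y}+\log\frac{\rho_y}{\rho_x}\Big)\le\e L(\|s\|+2)\|x-y\|.
\end{align*}
So the Lipschitz constant of $G$ is at most $L(1+\e(\|s\|+2))$. Letting $\e\to0$ and $L\to\ee(\X)$ gives $\ee(\X/\bE)\le\ee(\X)$.

By Milman's quotient of subspace theorem~\cite{Mil}, some subspace of $\X$ has a quotient of dimension at least $N/2$ whose Banach--Mazur distance to a Euclidean space is $O(1)$. The modulus $\ee(\cdot)$ does not increase under passage to subspaces, and an isomorphism changes it by a factor of at most its distortion. This proves the first inequality in~\eqref{eq:minimal}. The second is from~\cite{MN}. \qed

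\section{Complex and quaternionic entries}

Theorem~\ref{thm:main} also holds for unitarily invariant norms on $\M_n(\mathbb C)$ and $\M_n(\mathbb H)$. Indeed, the real matrices form a subspace on which such a norm is unitarily invariant. Passing to this subspace does not change $\|\Id_n\|_\X$ or $\diam(B_\X)$, because both are determined by the real diagonal matrices. Since $\rr(\cdot)$ does not increase under passage to subspaces, the lower bound follows from the real case. The upper bound follows from~\eqref{eq:upper} and the complex and quaternionic versions of~\eqref{eq:GN}, which are also proved in~\cite{GN}.

\end{document}
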